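\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{PRESCRIBING THE SEMI-CLASSICAL SPECTRUM\\
OF NON-SELF-ADJOINT\\ SCHR\"ODINGER OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all the limiting eigenvalue distributions which can be produced by a vanishingly small change in the potential of a semi-classical Schr\"odinger operator on an interval, when the imaginary part of the potential is monotone. The only constraint is an inequality between logarithmic potentials, and every measure obeying it is obtained from a real perturbation of size $O(h^\infty)$. A generic smooth potential of this class displays all of these distributions along different sequences $h\to0$. Without assuming monotonicity we prove that a generic smooth potential has no limiting distribution. There is a parallel result at high energies.
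\vskip 0.1in
keywords: semi-classical limit, JWKB method, non-self-adjoint operators, spectral instability, Weyl law, balayage.
\end{abstract}

\section{Introduction}

The spectrum of the operator
\[
H:=-h^2\frac{\rmd^2}{\rmd x^2}+V(x)
\]
with a smooth complex potential is very sensitive to perturbations when $h$ is small. Davies \cite{D} constructed JWKB modes which show that $z=\eta^2+V(a)$ is an approximate eigenvalue, with error $O(h^\infty)$, whenever $\eta\in\R\setminus\{0\}$ and $\Im V'(a)\neq0$; see \cite{Z,DSZ} for more general operators. This concerns one point $z$ at a time, and leaves open what the spectrum as a whole can look like. Two types of behaviour are known. For polynomial potentials the eigenvalues accumulate on curves \cite{ST}, which can be altered by a small discontinuity \cite{N}. After a small random perturbation they instead fill a region according to Weyl's law, with high probability \cite{Ha,HS,S}. To our knowledge it has not been determined which other distributions can occur, or whether a generic smooth potential has a limiting distribution at all.

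Let $H$ act in $L^2(0,1)$ with Dirichlet boundary conditions, and put
\[
\mu(V,h):=2\pi h\sum_\lambda\delta_\lambda ,\qquad
\Sigma:=\{\eta^2+V(a):\eta\in\R,\ 0\le a\le1\},
\]
where the eigenvalues $\lambda$ are repeated according to algebraic multiplicity. The Weyl measure $\omega$ is the image of $\rmd a\,\rmd\eta$ under $(a,\eta)\mapsto\eta^2+V(a)$. We call a positive measure $\mu$ on $\C$ {\em admissible} if
\[
\mu=\omega-\Delta v
\]
for some locally integrable $v\ge0$ which vanishes outside $\Sigma$. Such measures arise by concentrating the mass of $\omega$. They form a convex set which, if $\Im V'>0$, contains $\omega$ itself and measures with an atom at any given interior point of $\Sigma$.

Theorem 4 states that if $\Im V'>0$ then the admissible measures are exactly the limits of $\mu(V+W_h,h)$ for potentials $W_h\to0$, and that real potentials $W_h=O(h^\infty)$ suffice. It rests on Theorem 2, a simultaneous version of Davies' theorem, in which a number of order $1/h$ of prescribed points are made exact eigenvalues of a single operator. The later theorems concern fixed potentials. For a generic $V$ with $\Im V'>0$, in the sense of Baire, every admissible measure is a limit of $\mu(V,h)$ along some sequence (Theorem 5). For a generic $V$ in the whole of $C^\infty[0,1]$ the measures $\mu(V,h)$ do not converge (Theorem 6). Theorem 7 treats the high energy spectrum of complex anharmonic oscillators. The complete classification is proved only in one dimension and under the monotonicity assumption.

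The necessity of admissibility is the familiar upper bound on a determinant, as in \cite{MS,HS}. The fact that a perturbation acts to first order through its integral against the square of a JWKB mode underlies Hager's work \cite{Ha}. The new step is to solve the resulting nonlinear equations exactly, up to the optimal density of points. For this we use interpolation with singular weights in the manner of \cite{BO}, the weights being obtained by sweeping mass as in \cite{GS}. A related constraint governs the large deviations of random zeros \cite{GN}.

\section{The estimates}

Convergence of measures refers to continuous test functions of compact support; it is defined by a separable metric. For potentials, $O(h^\infty)$ refers to every $C^k$ norm. We write $c,C$ for positive constants independent of $h$.

Consider the equation $(H+W-z)y=0$ on a closed subinterval $I$. Let $M_I(z)$ be the matrix, of determinant $1$, which carries $(y,hy')$ across $I$. Let $D_I(z)$ be the value at the right end of the solution with data $(0,1)$ at the left end. Put
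\[
k(x,z):=(V(x)-z)^{1/2},\quad \Re k\ge0,\qquad U_I(z):=\int_I\Re k\,\rmd x ,
\]
and define $\Sigma_I$ like $\Sigma$ with $a\in I$. We omit the subscript when $I=[0,1]$. The zeros of the entire function $D$ are the eigenvalues of $H+W$ with their multiplicities, so
\[
\mu(V+W,h)=\Delta(h\log|D|).
\]
Also $\Delta U=\omega$, because the normal derivative of $\Re(-z)^{1/2}$ jumps by $s^{-1/2}$ at $z=s>0$.

\begin{lemma}
Let $V$ be continuous and $\|W_h\|_\infty\to0$. Then
\[
h\log\|M_I\|\le U_I+o(1)\ \mbox{ on }\C,\qquad
h\log|D_I|=U_I+o(1)\ \mbox{ on }\C\setminus\Sigma_I,
\]
locally uniformly. Every sequence $h\to0$ has a subsequence along which $h\log|D|$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Then $\mu(V+W_h,h)\to\Delta u$, and this measure is admissible with $v=U-u$.
\end{lemma}

\Proof For $k$ in a bounded set and $t\ge0$, the matrix $A=\left(\begin{smallmatrix}0&1\\k^2&0\end{smallmatrix}\right)$ satisfies $\|\rme^{tA}\|\le C_\eps\rme^{t(\Re k+\eps)}$. Divide $I$ into a fixed number of pieces on which $V$ varies by less than $\eps/C_\eps$. Freezing the coefficients on each piece and using Gronwall's inequality gives the first estimate.

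If $z\notin\Sigma_I$ then $\Re k\ge c$ on $I$. The function $m:=hy'/y$ satisfies $hm'=k^2+W_h-m^2$ on the Riemann sphere. With frozen coefficients and $W_h=0$, the point $k$ attracts everything except $-k$. So the solution starting at $\infty$ enters any given small neighbourhood of $k$ within a distance $O(h)$, and remains in it. Integrating $\Re m$ gives the second estimate. The rest is the compactness theorem for subharmonic functions \cite[\S3.2]{Ho}.

\medskip
For the remainder of this section $V$ is smooth and $\Im V'>0$ on $[0,1]$. The interior $\Omega$ of $\Sigma$ is parametrized by $z=\eta^2+V(a)$ with $0<a<1$ and $\eta>0$, and $\omega$ has the density
\[
\rho(z):=\frac1{\eta\,\Im V'(a)} .
\]
A positive measure $\nu$ of compact support in $\Omega$ is called {\em subcritical} if there are $\eps>0$ and an integrable $v\ge0$ of compact support in $\Omega$ such that
\begin{equation}\label{sub}
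\Delta v\le(1-\eps)\rho-\nu .
\end{equation}

With Section 4 in mind we allow the boundary conditions $hy'=m_j(z)y$ at $x=j=0,1$. Here $m_j$, which may depend on $h$, is either identically $\infty$ (the Dirichlet case) or holomorphic on $\Omega$ with $\Im m_j\le0$. Multiplicities are orders of zeros of the characteristic function. Any other compact interval may of course replace $[0,1]$.

\begin{theorem}
For each $h$ let $z_1,z_2,\ldots$ be a finite list of points in a fixed compact subset of $\Omega$, repetitions being allowed. Suppose that $\nu_h:=2\pi h\sum_j\delta_{z_j}$ converges to a subcritical measure $\nu$. Then for small $h$ there are real potentials $W_h\in C_c^\infty(0,1)$, with $W_h=O(h^\infty)$, such that every $z_j$ is an eigenvalue of $H+W_h$ of multiplicity at least the number of times it is listed. One may instead take $W_h$ purely imaginary.
\end{theorem}

\Proof Let $K\subset\Omega$ be a compact set containing the supports of $v$, $\nu$ and all the $\nu_h$. Choose open sets with $K\subset\Omega_2\Subset\Omega_1\Subset\Omega$.

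If $z\in\Omega$ then $z-V(x)$ never lies in $(-\infty,0]$. Let $\xi(x,z)$ be its principal square root and put
\[
f(x,z):=-2i\int_0^x\xi(t,z)\,\rmd t,\qquad \Phi(z):=\Re f(a(z),z).
\]
Since $\Im\xi$ is comparable to $a(z)-x$, the function $\Re f$ increases for $x<a(z)$ and then decreases, and
\begin{equation}\label{peak}
\Re f(x,z)\le\Phi(z)-c(x-a(z))^2\qquad(z\in\Omega_1).
\end{equation}
Fix $z$, with its values of $a,\eta,\rho$, and write $X:=x-a$, $Z:=w-z$ and $g(w):=f(a,w)$. Taylor's formula gives
\begin{equation}\label{tay}
f(x,w)=g(w)-2i\eta X+\frac{iV'(a)}{2\eta}X^2-\frac i\eta XZ+O(|X|^3+|Z|^3).
\end{equation}
Maximizing the real part over $X$ we find that
\begin{equation}\label{phi}
\Phi(w)=\Re g(w)+\tfrac12\rho\,(\Im Z)^2+O(|Z|^3).
\end{equation}
In particular $\Delta\Phi=\rho$. Let $\cH_j$ be the Hilbert space of holomorphic functions on $\Omega_j$ with the norm $\|G\|_j:=\|\rme^{-\Phi/h}G\|_{L^2(\Omega_j)}$.

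\medskip
{\em Step 1: the characteristic function.} Fix $N\ge6$. The usual JWKB recursion produces $\kappa=\xi+O(h^2)$, polynomial in $h$, smooth in $x$ and holomorphic in $z$, such that
\[
r:=\kappa^2-h^2\kappa^{1/2}(\kappa^{-1/2})''-\xi^2=O(h^N).
\]
With $S:=\int_0^x\kappa$, both functions $\kappa^{-1/2}\rme^{\mp iS/h}$ satisfy $(H-z)y=ry$. Put $q:=W+r$. Variation of constants turns $(H+W-z)y=0$ into
\begin{equation}\label{sys}
Y'=\frac{i\kappa}h\begin{pmatrix}-1&0\\0&1\end{pmatrix}Y
+\frac{iq}{2h\kappa}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}Y,
\qquad y=\kappa^{-1/2}(Y_++Y_-).
\end{equation}
When $Y_+=0$ we have $hy'/y=i\xi+O(h)$, which lies strictly in the upper half-plane. The boundary conditions therefore take the form $Y_-(j)=t_jY_+(j)$, with $t_j$ holomorphic and uniformly bounded on $\Omega_1$. Taking $Y(0)=(1,t_0)$, the eigenvalues in $\Omega_1$ are the zeros of
\[
F_W(z):=\rme^{-iS(1)/h}\big(Y_-(1)-t_1Y_+(1)\big).
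\]

Expand $F_W$ in powers of $q$ by iterating (\ref{sys}). We have $\int_0^1|\Im\xi|+\int_0^1\Im\xi=\Phi$. Hence the multilinear term of degree $n$ has norm at most $C(C/h)^n\rme^{\Phi/h}/n!$ with respect to $\|q\|_\infty$. One of the terms of degree one is
\[
Lq:=\frac1{2ih}\int_0^1q\,\kappa^{-1}\rme^{-2iS/h}\,\rmd x=\frac1h\int_0^1q\,b\,\rme^{f/h}\,\rmd x ,
\]
where $b=(2i\xi)^{-1}+O(h)$ has bounded derivatives. The other terms of degree at most one contain only the exponentials $1$, $\rme^{f(1,z)/h}$ and $\rme^{(f(1,z)-f(x,z))/h}$. These are all $O(\rme^{(\Phi-c)/h})$, by (\ref{peak}) and because $\Re f$ is least at an end point. Consequently $F_W=LW+\cN(W)$, where
\begin{equation}\label{non}
\begin{split}
\|\cN(0)\|_2&\le Ch^{N-1},\\
\|\cN(W)-\cN(\tilde W)\|_2&\le Ch^{-2}\big(h^N+\|W\|_\infty+\|\tilde W\|_\infty\big)\|W-\tilde W\|_\infty
\end{split}
\end{equation}
provided $\|W\|_\infty,\|\tilde W\|_\infty\le h$.

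\medskip
{\em Step 2: interpolation.} We construct a uniformly bounded linear map $E:\cH_2\to\cH_1$ such that $EG-G$ vanishes at the points $z_j$, with their multiplicities.

Write $P\nu(z):=(2\pi)^{-1}\int\log|z-w|\,\rmd\nu(w)$. By (\ref{sub}) the function $p:=v+P\nu$ satisfies $\Delta p\le\rho$, so we may take it to be lower semicontinuous. Then $p\ge P\nu$ everywhere, both sides being the limits of their means over small discs. If $w_h\to w\in\Omega$ then
\[
\limsup P\nu_h(w_h)\le P\nu(w)\le p(w)\le\liminf p(w_h).
\]
Hence $P\nu_h\le p+\delta_h$ on $\Omega_2$ for some $\delta_h\to0$. Take $\chi_1\in C_c^\infty(\Omega_2)$ with $\chi_1\ge0$ and $\chi_1=1$ near $K$, and put
\[
v_h:=\chi_1\,(p-P\nu_h+\delta_h)\ge0 .
\]
On the support of $\nabla\chi_1$ the bracket is harmonic and tends to zero with its derivatives. So for small $h$
\[
\Delta v_h\le(1-\eps/2)\rho-\nu_h .
\]
The weight $\varphi:=2(\Phi-v_h)/h$ therefore satisfies $\Delta\varphi\ge c/h+4\pi\sum_j\delta_{z_j}$ on $\Omega_1$.

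H\"ormander's theorem \cite[\S4.2]{Ho} states that if $\Delta\varphi\ge\gamma>0$ on a plane open set, then the equation $\bar\partial u=\psi$ has a solution with $\int|u|^2\rme^{-\varphi}\le4\gamma^{-1}\int|\psi|^2\rme^{-\varphi}$. The solution of least norm depends linearly on $\psi$. We apply this on $\Omega_1$ to $\psi=G\bar\partial\chi_2$, where $\chi_2\in C_c^\infty(\Omega_2)$ equals $1$ near the support of $\chi_1$, and put $EG:=\chi_2G-u$. Since $v_h\ge0$, and $v_h=0$ on the support of $\psi$, we have $\|EG\|_1\le C\|G\|_2$. Near a point $z_j$ which is listed $l$ times, $u$ is holomorphic and $|u|^2|z-z_j|^{-2l}$ is integrable. So $u$ vanishes there to order at least $l$.

\medskip
{\em Step 3: approximate inversion of $L$.} Let $\chi_0\in C_c^\infty(0,1)$ equal $1$ near $a(\overline{\Omega}_1)$. For $G\in\cH_1$ put
\[
RG(x):=\frac{i\chi_0(x)}{\pi^{3/2}h^{1/2}}\int_{\Omega_1}G(w)\,\rho(w)^{1/2}\,
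\rme^{(\overline{f(x,w)}-2\Phi(w))/h}\,\rmd A(w).
\]
By (\ref{peak}),
\begin{equation}\label{R}
\|RG\|_{C^l}\le C_l\,h^{-l-1/2}\|G\|_1 .
\end{equation}
We claim that, uniformly in $G$,
\begin{equation}\label{inv}
\|LRG-G\|_2+\|L\overline{RG}\|_2=o(1)\|G\|_1 .
\end{equation}

The map $\rme^{-\Phi/h}G\mapsto\rme^{-\Phi/h}LRG$ has the kernel $i\pi^{-3/2}h^{-1}\rho(w)^{1/2}J(z,w)$, where
\[
J(z,w):=h^{-1/2}\int\chi_0\,b(x,z)\,
\rme^{(f(x,z)+\overline{f(x,w)}-\Phi(z)-\Phi(w))/h}\,\rmd x .
\]
Substitute $x=a(z)+h^{1/2}s$. By (\ref{peak}) the integrand becomes the product of
\[
\exp\big(-c(a(z)-a(w))^2/h\big)\,\exp\big(-2ih^{-1/2}(\eta(z)-\eta(w))s\big)
\]
and a function of $s$ which lies in a bounded subset of the Schwartz class. Hence
\begin{equation}\label{J}
|J(z,w)|\le C(1+h^{-1/2}|z-w|)^{-3}.
\end{equation}
For $L\overline{RG}$ the difference $\eta(z)-\eta(w)$ is replaced by $\eta(z)+\eta(w)\ge c$. So that term in (\ref{inv}) is $O(h^\infty)\|G\|_1$.

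Now fix $T>0$ and let $|Z|\le Th^{1/2}$. By (\ref{tay}) the exponent in $J$ is given by
\[
f(x,z)+\overline{f(x,w)}=g(z)+\overline{g(w)}-\frac{X^2}{\rho\eta^2}+\frac i\eta X\bar Z+O(|X|^3+|Z|^3).
\]
Evaluating the Gaussian integral and using (\ref{phi}) we obtain
\[
J(z,w)=\frac{(\pi\rho)^{1/2}}{2i}\,\rme^{(\Phi(w)-\Phi(z))/h}\,\rme^{-\rho|Z|^2/2h}\,
\rme^{(g(z)-g(w)+\rho Z^2/4)/h}+O_T(h^{1/2}).
\]
The last exponential is holomorphic in $w$ and equals $1$ at $w=z$. Replace $\rho(w)$ by $\rho(z)$, which adds an error of the same order. By the mean value property, the main term then contributes exactly $(1-\rme^{-\rho T^2/2})G(z)$ to $LRG(z)$ from the disc $|Z|\le Th^{1/2}$. We estimate the errors by Schur's test, using (\ref{J}) outside the disc, and find that
\[
\|LRG-G\|_2\le\big(C/T+O_T(h^{1/2})\big)\|G\|_1 .
\]
Since $T$ is arbitrary this proves (\ref{inv}).

\medskip
{\em Step 4: the exact solution.} For $G\in\cH_2$ put $W(G):=REG+\overline{REG}$ and
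\[
{\cal T}(G):=EG-F_{W(G)}=\big(EG-LW(G)\big)-\cN(W(G)),
\]
restricted to $\Omega_2$. The first term on the right is real-linear, with norm $o(1)$ by (\ref{inv}). On the ball $\|G\|_2\le h^{N-2}$ the second has Lipschitz constant $O(h^{N-5})$, by (\ref{non}) and (\ref{R}), and its value at $0$ is $O(h^{N-1})$. So ${\cal T}$ is a contraction of this ball. At its fixed point
\[
F_{W(G)}=EG-G,
\]
which vanishes at all the $z_j$ with the required multiplicities. Moreover $\|W(G)\|_{C^l}=O(h^{N-l-3})$ for each $l$. Letting $N$ increase sufficiently slowly as $h\to0$ gives the theorem. For a purely imaginary potential use $REG-\overline{REG}$ instead.

\section{Limiting Distributions}

We return to Dirichlet boundary conditions. To pass from subcritical to admissible measures we have to move the support of $v$ away from the boundary of $\Omega$.

\begin{lemma}
Let $V$ be smooth with $\Im V'>0$, and let $\omega-\Delta v$ be admissible. Then $v$ is the limit in $L^1_{\rm loc}$ of non-negative functions $v_j\in C_c^\infty(\Omega)$ which satisfy $\Delta v_j<\rho$ on $\Omega$.
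\end{lemma}

\Proof Writing $z=s+it$, we have
\[
\Omega=\{t_0<t<t_1,\ d(z)>0\},\qquad d(z):=s-\gamma(t),\qquad \rho=\beta(t)\,d^{-1/2},
\]
where $\gamma$ and $\beta>0$ are smooth on $[t_0,t_1]$. We put $\rho=0$ outside $\Omega$. Choose $\zeta\in\Omega$ with large real part, and for small $\tau>0$ put
\[
z_\tau:=z+\tau(z-\zeta),\qquad v_\tau(z):=(1+\tau)^{-2}v(z_\tau).
\]
Then $\Delta v_\tau(z)\le\rho(z_\tau)$. If $d(z)\le1$ then $\partial_\tau d(z_\tau)\le-1$ for as long as $z_\tau$ stays in the strip, and this derivative is bounded when $0\le d(z)\le1$. It follows that $v_\tau$ is supported in $\Omega$, at a distance at least $c\tau$ from the boundary.

Let $\bar v$ be the average of $v_\tau$ over $\delta^2\le\tau\le\delta$ with respect to the probability measure $\rmd\tau/(\tau|\log\delta|)$. Then $\bar v\to v$ as $\delta\to0$. Let $z\in\Omega$ and $d=d(z)$. If $d\ge1$ then $\rho(z_\tau)\le(1+C\delta)\rho(z)$. If $d<1$ there are three ranges of $\tau$. For $\tau\le cd$ we have $\rho(z_\tau)\le(1+C\tau/d)\rho(z)$. For $\tau>d$ we have $\rho(z_\tau)=0$. Finally
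\[
\int_{cd}^d\rho(z_\tau)\frac{\rmd\tau}\tau\le\frac Cd\int_0^d\frac{\rmd d'}{\sqrt{d'}}\le C\rho(z).
\]
Therefore $\Delta\bar v\le(1+C/|\log\delta|)\rho$.

Now $\log\rho$ is Lipschitz away from the boundary. So after mollifying $\bar v$ on a much smaller scale, and multiplying it by a constant slightly less than $1$, we may assume that it is smooth and that $\Delta\bar v\le(1-\eps)\rho$ with $0<\eps<1/2$. For a fixed small $c$ and large $A$, the function $cA^{-1/2}(A-s)_+^2$ obeys the same inequality on $\Omega$, and it tends to infinity locally uniformly as $A\to\infty$. Its minimum with $\bar v$ also obeys the inequality, and has compact support in $\Omega$. One more mollification completes the proof.

\begin{theorem}
Let $V$ be smooth with $\Im V'>0$ on $[0,1]$. The following conditions on a measure $\mu$ are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is admissible.
\item[(b)] $\mu(V+W_h,h)\to\mu$ along some sequence $h\to0$, for some complex potentials with $\|W_h\|_\infty\to0$.
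\item[(c)] $\mu(V+W_h,h)\to\mu$ as $h\to0$, for some real potentials $W_h\in C_c^\infty(0,1)$ with $W_h=O(h^\infty)$.
\end{enumerate}
\end{theorem}

\Proof Clearly (c) implies (b), and (b) implies (a) by Lemma 1. Assume (a), and suppose first that $v$ has compact support in $\Omega$. Let the compact sets $K_j$ exhaust $\Omega$. The measure $\nu_j:=(1-1/j)\mu|_{K_j}$ is subcritical, as one sees by using $(1-1/j)v$ in (\ref{sub}), and $\nu_j\to\mu$. Approximate $\nu_j$ by point measures supported in $K_j$, apply Theorem 2, and let $j$ increase slowly as $h\to0$. This gives real potentials $W_h=O(h^\infty)$ such that every limit point $\tilde\mu$ of $\mu(V+W_h,h)$ satisfies $\tilde\mu\ge\mu$.

By Lemma 1, $\tilde\mu=\omega-\Delta\tilde v$ is admissible. The function $v-\tilde v$ is subharmonic on $\C$. It is non-positive outside a compact set, and hence everywhere. It vanishes outside $\Sigma$, so it is identically zero by the maximum principle. Thus $\tilde\mu=\mu$, and (c) follows from the compactness in Lemma 1. The general case follows from Lemma 3 by another diagonal argument.

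\medskip
In the next two theorems the potential does not depend on $h$. A subset of $C^\infty[0,1]$ is called residual if its complement is a countable union of nowhere dense sets.

\begin{theorem}
For $V$ in a residual subset of $\{V\in C^\infty[0,1]:\Im V'>0\}$, the set of limit points of $\mu(V,h)$ as $h\to0$ is the set of all measures which are admissible for $V$.
\end{theorem}

\Proof For each finite union $K$ of closed discs with rational centres and radii, choose a countable $C^2$-dense family of non-negative smooth functions supported in $K$. Enumerate all the resulting pairs as $(K_j,v_j)$. Let $O_j$ be the open set of those $V$ for which $K_j\subset\Omega$ and $\Delta v_j<\rho$ on $K_j$. For $V\in O_j$ the measure $\mu_j(V):=\omega-\Delta v_j$ is admissible and depends continuously on $V$.

Consider the set of $V\in O_j$ such that $\mu(V,h)$ is at distance less than $1/l$ from $\mu_j(V)$ for some $h<1/l$. It is open, because the zeros of $D$ depend continuously on $V$. It is dense in $O_j$ by Theorem 4. We discard its complement in $O_j$ for every $j$ and $l$. For each remaining $V$, all the measures $\mu_j(V)$ with $V\in O_j$ are limit points of $\mu(V,h)$. By Lemma 3 they are dense among the admissible measures. The set of limit points is closed, and it contains only admissible measures by Lemma 1.

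\begin{theorem}
For $V$ in a residual subset of the whole space $C^\infty[0,1]$ of complex potentials, $\mu(V,h)$ has no limit as $h\to0$.
\end{theorem}

\Proof Potentials with non-constant imaginary part are dense and $C^\infty[0,1]$ is separable. So it suffices to work in a small neighbourhood $O$ of one such potential $V_0$. Choose $z_0$ with $\Re z_0>\max\Re V_0$, such that $\Im z_0$ is a regular value of $\Im V_0$ which is attained in $(0,1)$ but not at $0$ or $1$. These properties persist in $O$. We show that for suitable $r,c_0>0$ each of the conditions
\begin{enumerate}
\item[(i)] $h\log|D(z_0)|>U(z_0)-1/l$ for some $h<1/l$,
\item[(ii)] $h\log|D|<U-c_0$ on $|z-z_0|\le r$ for some $h<1/l$,
\end{enumerate}
holds on a dense subset of $O$, for every $l$. Both conditions are open. If $V$ satisfies them for all $l$, then Lemma 1 gives two limits $u_1,u_2$, with $u_1(z_0)\ge U(z_0)$ and with $u_2\le U-c_0$ near $z_0$. Their difference vanishes outside $\Sigma$ but not identically, so it is not harmonic. Hence $\Delta u_1\ne\Delta u_2$, and the theorem follows.

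For (i), let $a_1<\cdots<a_n$ be the solutions of $\Im V(x)=\Im z_0$, and put $a_0:=0$, $a_{n+1}:=1$. Take $W:=\sum_{j=1}^nw_j\theta_j$, where $\theta_j(x):=h^{-2}\theta((x-a_j)/h^2)$ and $\theta\in C_c^\infty(-1,1)$ is non-negative with integral $1$. By the Volterra expansion, the Taylor coefficient of $w_1\cdots w_n$ in $D(z_0)$ is
\[
h^{-n}\int\prod_{j=1}^n\theta_j(x_j)\prod_{j=0}^nD_{[x_j,x_{j+1}]}(z_0)\,\rmd x_1\cdots\rmd x_n ,
\]
where $x_0=0$, $x_{n+1}=1$, and the factors $D_{[x,x']}$ are those of $V$. Since $\Re(z_0-V)>0$, we may use (\ref{sys}) with $\kappa=\xi$ and $W=0$. It gives
\[
D_{[x,x']}=\xi(x)^{-1/2}\xi(x')^{-1/2}\sin\Big(h^{-1}\!\int_x^{x'}\xi\Big)+O(h)\,\rme^{U_{[x,x']}/h}.
\]
Now $\Im\xi$ has constant sign on $(a_j,a_{j+1})$. So the $j$th factor is comparable in modulus to $\exp(U_{[a_j,a_{j+1}]}/h)$, and it varies by a factor $1+O(h)$ over the region of integration. The coefficient therefore has modulus at least $ch^{-n}\rme^{U(z_0)/h}$. By Cauchy's inequality there are $w_j$ with $|w_j|=h^N$ for which $|D(z_0)|\ge ch^{(N-1)n}\rme^{U(z_0)/h}$. Since $\|W\|_{C^k}=O(h^{N-2k-2})$ and $N$ is arbitrary, (i) holds on a dense set.

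For (ii), shrink $O$ and choose three consecutive intervals $I_1,I_2,I_3$ with union $I$, such that $\Im V'\ne0$ on $I$ and $\Im V=\Im z_0$ at an interior point of $I_2$, for all $V\in O$. By reflection we may assume that $\Im V'>0$ on $I$. We may also assume that $U_{I_1},U_{I_3}\ge2c_0$ near $z_0$, with $0<c_0<1/2$.

For a small $\eps>0$ independent of $V$, the measure $\eps\delta_{z_0}$ is subcritical for $V|_I$. Indeed we may take $v=P\sigma-P(\eps\delta_{z_0})$, where $\sigma$ is the uniform measure of mass $\eps$ on a small fixed disc centred at $z_0$. Theorem 2 gives $W_h=O(h^\infty)$, supported in $I$, such that $D_I$ vanishes at $z_0$ to order $[\eps/2\pi h]$. By Lemma 1 and Schwarz's lemma there is $r>0$, independent of $V$, such that $|D_I|\le\rme^{-1/h}$ on $|z-z_0|\le r$ for small $h$.

Let $e:=(0,1)^T$ and $e^*:=(1,0)$, so that $D_I=e^*M_Ie$. Near $z_0$, Lemma 1 shows that both $|M_{I_1}e|$ and $\|M_{I_1}\|$ equal $\exp((U_{I_1}+o(1))/h)$. Project the range of $M_{I_1}$ orthogonally onto $M_{I_1}e$ and use $\det M_{I_1}=1$. This gives
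\[
M_{I_1}=(M_{I_1}e)\alpha+O(1),
\]
where $\alpha$ is a row vector of norm at most $\rme^{o(1)/h}$. Similarly $M_{I_3}=\beta(e^*M_{I_3})+O(1)$ with $|\beta|\le\rme^{o(1)/h}$. Therefore
\[
\|M_I\|\le\rme^{o(1)/h}|D_I|+\rme^{(U_I-2c_0+o(1))/h}.
\]
Combining this with the upper bound of Lemma 1 on the rest of $[0,1]$, we see that $V+W_h$ satisfies (ii) for small $h$.

\section{High Energy Spectrum}

As in \cite{D}, a change of scale leads to a result about operators with $h=1$. Let
\[
H:=-\frac{\rmd^2}{\rmd x^2}+\alpha x^n+W(x)
\]
act in $L^2(0,\infty)$ with a Dirichlet condition at $0$. Here $n>0$, $0<\arg\alpha<\pi/2$, and $W$ lies in the Schwartz space of $[0,\infty)$. For $\sigma>0$ put $h:=\sigma^{-1/2-1/n}$ and
\[
\mu_\sigma:=2\pi h\sum_\lambda\delta_{\lambda/\sigma}.
\]
We define $\Sigma$, $\omega$ and admissibility using $V(x)=\alpha x^n$ on $[0,\infty)$. The interior $\Omega$ of $\Sigma$ is now the sector $0<\arg z<\arg\alpha$.

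\begin{theorem}
For every $W$, all limit points of $\mu_\sigma$ as $\sigma\to\infty$ are admissible. For $W$ in a residual subset of the Schwartz space, every admissible measure $\omega-\Delta v$ for which $v$ has compact support in $\Omega$ is such a limit point.
\end{theorem}

\Proof The operator $\sigma^{-1}H$ is unitarily equivalent to
\[
-h^2\frac{\rmd^2}{\rmd x^2}+V(x)+\sigma^{-1}W(\sigma^{1/n}x),
\]
and the last term tends to zero uniformly. Suppose that the imaginary part of the total potential exceeds $\Im z$ on $(x_1,\infty)$. Integration by parts shows that the decaying solution satisfies $hy'(x_1)=m_1(z)y(x_1)$, where $m_1$ is holomorphic and $\Im m_1<0$. Likewise, if it is less than $\Im z$ on $(0,x_0)$, the solution vanishing at $0$ satisfies $hy'(x_0)=m_0(z)y(x_0)$ with $\Im m_0<0$.

In the half-plane $\Im z<\Im V(x_1)-1$ the eigenvalues are thus the zeros of
\[
\big(hy'(x_1)-m_1y(x_1)\big)/(m_1-i),
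\]
where $y$ has the data $(0,1)$ at $0$. This function obeys both estimates of Lemma 1 for $I=[0,x_1]$. For the second one we use the fact that $hy'(x_1)/y(x_1)\to k(x_1,z)$ when $z\notin\Sigma$, and that $\Im k(x_1,z)>0$. So in this half-plane every limit point equals $\omega-\Delta v$, with $v\ge0$ and $v=0$ outside $\Sigma$. These properties determine $v$, so we may let $x_1\to\infty$. This proves the first statement, together with the compactness of the family $\mu_\sigma$. The same argument applies to any perturbations of the scaled potential which tend to zero uniformly.

Let $\mu$ be a measure as in the second statement, and let $W$ have compact support. Given a subcritical $\nu$, choose $[x_0,x_1]\subset(0,\infty)$ so large that $\nu$ is subcritical for this interval. For large $\sigma$ the scaled $W$ is supported in $[0,x_0/2]$ and only affects $m_0$. Theorem 2 therefore applies on $[x_0,x_1]$, and gives potentials $W_h=O(h^\infty)$ supported there. In the original variable these become $\sigma W_h(\sigma^{-1/n}x)$, which tend to zero in the Schwartz space.

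The first two paragraphs of the proof of Theorem 4 now yield potentials $W^\sigma\to W$ for which $\mu_\sigma\to\mu$. Hence, for each $l$, the open set of potentials such that $\mu_\sigma$ is at distance less than $1/l$ from $\mu$ for some $\sigma>l$ is dense. We intersect these sets over all $l$ and over a countable dense family of the measures $\mu$. This completes the proof.

\medskip
\underbar{Note} Since $W_h$ may be taken purely imaginary, Theorems 4 and 5 also hold within the class of potentials $V=iu$ with $u$ real and $u'>0$. These describe diffusion in a monotone shear flow. For a potential $V(x_1)$ on the unit cube in $\R^d$, separation of variables shows that each limit of $\mu(V,h)$ is convolved with a multiple of $s^{(d-3)/2}\rmd s$ on the positive real axis. This is a fractional integration and is injective, so smooth potentials with no limiting distribution exist in every dimension. We have not determined which distributions can be reached by perturbing the potential when $d\ge2$, or when $\Im V$ is not monotone.

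\end{document}
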